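\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib,enumerate,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lest}{\leq_{\mathrm{st}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A Wilks Inequality for Multimodal Pathway Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When several data modalities lie between an exposure and an outcome, a pathway effect is a product of $K$ coefficients or coefficient matrices. Wilks' theorem does not justify a confidence interval for such an effect when the links are weak, because the level sets of a product are singular or sharply curved. In this article, we show that the likelihood ratio statistic for any multi-affine function of $K\geq3$ independent Gaussian blocks is stochastically no larger than $\chi^2_1+\frac12\chi^2_{K-1}$. The bound holds in every dimension and at every parameter value, and the weight $1/2$ is the best possible. We also determine the worst-case error of the ordinary $\chi_1^2$ calibration. As the level tends to zero, the largest ratio of true to nominal level tends to $\max\{1,2^{(K-3)/2}\}$. Bonferroni intervals with $\chi_1^2$ critical values are therefore asymptotically valid over many pathways with two modalities of mediators, and can fail with three. We obtain finite-sample intervals in the linear structural equation model with unknown covariances, and show that the Gaussian intervals have optimal local average length up to a dimension-free constant. The main tool is a Gaussian tube inequality for sets of unbounded curvature.
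\end{abstract}

\section{Introduction}
\label{sec:introduction}

Imaging and omics studies often record several types of measurements on each subject, and these types often have a natural order. \citet{zhao2019} proposed a mediation model for this setting, in which an exposure acts on brain structure, structure acts on brain function, and both act on behavior. The effect of a path through both modalities is a product $\beta_j\lambda_{jk}\pi_k$ of three coefficients. They estimated these products by a penalized criterion and bounded the estimation error. Their application had $531\times917$ candidate paths of this kind, and the selected paths were reported without a measure of uncertainty.

In this article, we study confidence intervals for pathway effects. The difficulty is that many links are weak. The gradient of a product is then small, and the delta method of \citet{sobel1982} is unreliable. Much of the literature tests only whether the effect is zero; see \citet{kundu2026} for ordered mediators. For one high-dimensional block of mediators, \citet{lahiry2026} obtained Gaussian limits under conditions that exclude the degenerate point. Inverting the likelihood ratio test is a natural alternative \citep{giersbergen2014}, and it has been studied by simulation for two sequential mediators \citep{tofighi2020}. However, Wilks' theorem fails at singular points \citep{drton2009}, and it does not hold uniformly near them.

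Two earlier results on uniform validity are closest to ours. \citet{andrews2016} bounded the law of a minimum distance statistic in terms of the largest curvature of the null set. The level sets of a product have no common curvature bound, and near a singularity their critical value approaches that of projecting a confidence ellipsoid. \citet{bei2026} proved that the $\chi_1^2$ critical value is uniformly valid in a class of two-dimensional problems, which includes the product of two scalar coefficients. In higher dimensions they proposed a bootstrap based on a quadratic approximation. For a path through two modalities, both the gradient and the Hessian vanish at the origin. To our knowledge, it has not been determined how large the likelihood ratio statistic can be for three or more links.

We address this question for any number $K$ of links and any number of mediators. First, we prove that the statistic is stochastically bounded by $\chi_1^2+\frac12\chi^2_{K-1}$ for $K\geq3$. The bound involves no assumption on signal strength, sparsity or dimension. Second, we find the exact worst-case inflation of small $\chi_1^2$ tail probabilities, which is $\max\{1,2^{(K-3)/2}\}$. The two-modality model has $K=3$, so it is the longest one for which the $\chi_1^2$ tail is uniformly adequate. Third, we transfer the bound to the structural equation model with unknown covariances, in finite samples.

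The first result follows from a geometric inequality. It requires only a bound on the mean curvature at a nearest point \emph{multiplied by the distance to that point}, and multi-affine functions always satisfy such a bound. The inequality is in the spirit of \citet{klartag2018}, who used the stochastic localization of \citet{eldan2013} to show that tubes around complex analytic sets have at least the Gaussian measure of flat tubes. For real pathway effects that conclusion is false. Our proof uses the equation of \citet{wetterich1993} for the Legendre transform of a logarithmic heat flow, together with a maximum principle in the style of \citet{crandall1992}.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:method} defines the intervals and states two lemmas about multi-affine functions. Section~\ref{sec:theory} contains the main results, and Section~\ref{sec:discuss} discusses their limits. All proofs are in the appendix.

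\section{Model}
\label{sec:model}

Let $V_0\in\R^{n\times p_0}$ be a fixed matrix of full column rank, which holds the exposure and any covariates. Let $V_k\in\R^{n\times p_k}$, $k=1,\dots,L$, be the ordered modalities of mediators, and let $V_{L+1}\in\R^n$ be the outcome. We assume
\begin{equation}\label{eq:lsem}
V_k=\sum_{j<k}V_jB_{jk}+E_k,\qquad k=1,\dots,L+1,
\end{equation}
where the $E_k$ are independent, and the rows of $E_k$ are independent $\cN(0,\Sigma_k)$ with $\Sigma_k$ positive definite and unknown. No ordering is needed within a modality. For $L=2$, this is the marginal model of \citet{zhao2019}.

\begin{definition}\label{def:path}
A pathway with $K$ links consists of indices $0=k_0<\dots<k_K=L+1$ and nonempty sets $J_i$ of columns of $V_{k_i}$, where $J_0$ is the exposure column. Let $B_i$ be the submatrix of $B_{k_{i-1}k_i}$ with rows $J_{i-1}$ and columns $J_i$. The pathway effect is $\tau=B_1B_2\cdots B_K$. The pathway is individual if every $J_i$ has one element.
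\end{definition}

\noindent
In the notation of \citet{zhao2019}, this covers the individual effects $\beta_j\theta_j$, $\zeta_k\pi_k$ and $\beta_j\lambda_{jk}\pi_k$, and their totals $\beta\theta$, $\zeta\pi$ and $\beta\Lambda\pi$.

Least squares estimators from different equations of \eqref{eq:lsem} are asymptotically independent and normal. We therefore begin with the Gaussian model
\begin{equation}\label{eq:gauss}
Z_k\sim\cN(\mu_k,\Gamma_k)\ \text{ on }\R^{d_k},\qquad k=1,\dots,K,\quad\text{independently},
\end{equation}
where the $\Gamma_k$ are known and positive definite. The target is $f(\mu)=f(\mu_1,\dots,\mu_K)$, where $f$ is \emph{multi-affine}, that is, affine in each block when the other blocks are fixed. Every effect in Definition~\ref{def:path} has this form. So does any linear combination of such effects, with one block for each equation, including the total indirect effect $\beta\theta+\zeta\pi+\beta\Lambda\pi$.

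\section{Estimation}
\label{sec:method}

Under \eqref{eq:gauss}, the likelihood ratio statistic for the hypothesis $f(\mu)=\tau$ is
\[
T(\tau)=\inf\Big\{\sum_{k=1}^K(Z_k-b_k)^\top\Gamma_k^{-1}(Z_k-b_k):\ f(b)=\tau\Big\}.
\]
The confidence set $I_t=\{\tau:T(\tau)\leq t^2\}$ is the range of $f$ over an ellipsoid, and so it is a bounded interval. We write $T=T\{f(\mu)\}$. The interval misses its target exactly when $T>t^2$.

Under \eqref{eq:lsem}, suppose $n>p_0+\dots+p_L$. For the $i$th link, regress the columns $J_i$ of $V_{k_i}$ on $V_0,\dots,V_{k_i-1}$. Let $\hat B_i$ be the least squares estimator of $B_i$, and $R_i$ the Gram matrix of the residuals. Let $S_i$ be the Gram matrix of the columns $J_{i-1}$ of $V_{k_{i-1}}$, after the other regressors have been projected out. With $n_i=n-\sum_{j<k_i}p_j-|J_i|+1$, the studentized statistic is
\[
\hat T(\tau)=\inf\Big\{\sum_{i=1}^K n_i\tr\big[R_i^{-1}(\hat B_i-b_i)^\top S_i(\hat B_i-b_i)\big]:\ b_1\cdots b_K=\tau\Big\}.
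\]
For an individual pathway, the summands are the usual squared $t$ statistics.

It remains to choose the critical value. The first lemma removes the dimensions $d_k$ from this problem.

\begin{lemma}\label{lem:reduce}
Under \eqref{eq:gauss}, there are a random multi-affine function $g$ of $K$ real variables with $g(0)=0$, and a vector $\xi\sim\cN(0,I_K)$ independent of $g$, such that $T\leq\dist^2(\xi,\{g=0\})$.
\end{lemma}

The second lemma controls curvature. Let $\cM\subset\R^{m+1}$ be closed, let $z\notin\cM$, and let $x$ be a point of $\cM$ nearest to $z$. Put $r=|z-x|$ and $\nu=(z-x)/r$. If $\cM$ is a $C^2$ hypersurface near $x$, its points near $x$ are
\begin{equation}\label{eq:chart}
x+v-\big\{\tfrac12v^\top Av+o(|v|^2)\big\}\nu,\qquad v\perp\nu.
\end{equation}
The symmetric operator $A$ on $\nu^\perp$ is the second fundamental form.

\begin{lemma}\label{lem:curv}
Let $\cM$ be the zero set of a multi-affine function $g$ of $K\geq2$ real variables. For every $z\notin\cM$ and every nearest point $x$, we have $\nabla g(x)\neq0$ and $r\,|\tr A|\leq K-1$.
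\end{lemma}

\noindent
Thus a point of large mean curvature can be nearest only to points close to it.

\section{Theory}
\label{sec:theory}

We write $U\lest U'$ if $\PP(U>v)\leq\PP(U'>v)$ for all $v$. Chi-square variables in the same expression are independent. Consider the following conditions on a closed set $\cM\subset\R^{m+1}$ and a constant $c\in(0,1)$.
\begin{enumerate}[({C}1)]
\item For every $z\notin\cM$ and every nearest point $x$, the set $\cM$ is a $C^2$ hypersurface near $x$.
\item For every such pair, $r\tr A\leq cm/(1-c)$.
\end{enumerate}
Both conditions are invariant under scaling. They allow singular points, several sheets and unbounded curvature. By Lemma~\ref{lem:curv}, they hold for multi-affine zero sets with $m=K-1$ and $c=1/2$.

\begin{theorem}\label{thm:main}
The following bounds hold.
\begin{enumerate}[(i)]
\item Let $m\geq2$ and $\xi\sim\cN(0,I_{m+1})$. If $\cM$ contains $0$ and satisfies (C1) and (C2), then
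\[
\dist^2(\xi,\cM)\lest\chi^2_1+c\chi^2_m .
\]
\item Under \eqref{eq:gauss} with $K\geq3$, for all dimensions, covariances and means, and all multi-affine $f$,
\[
T\lest Q_K:=\chi^2_1+\tfrac12\chi^2_{K-1}.
\]
\end{enumerate}
\end{theorem}

\noindent
Hence $I_t$ has coverage at least $1-\alpha$ whenever $t^2$ is the upper $\alpha$ quantile of $Q_K$. For two modalities and $\alpha=0.05$, this quantile is about $5.4$, whatever the number of mediators. The radius $t$ is then about $18\%$ larger than the usual $1.96$. Projecting a confidence ellipsoid for $(\beta,\Lambda,\pi)$ would instead use $p_1+p_1p_2+p_2$ degrees of freedom.

The next theorem shows how much of this enlargement is needed. Define
\[
\rho_K(t)=\sup\frac{\PP(T>t^2)}{\PP(\chi_1^2>t^2)},
\]
where the supremum is over all dimensions, covariances, means and multi-affine $f$ in \eqref{eq:gauss}.

\begin{theorem}\label{thm:sharp}
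The worst case satisfies the following.
\begin{enumerate}[(i)]
\item For every $K\geq2$,
\[
\lim_{t\to\infty}\rho_K(t)=\rho_K:=\max\{1,\,2^{(K-3)/2}\}.
\]
For $K\geq3$, the limit is the same if $f$ is restricted to the product of $K$ scalars.
\item No constant smaller than $1/2$ can replace the weight in $Q_K$ for all $K$.
\item There is an $\epsilon>0$ such that, for the product of $K$ scalars with suitable means, $\PP(T>\epsilon K)\to1$ as $K\to\infty$.
\end{enumerate}
\end{theorem}

\noindent
By part (i), small $\chi^2_1$ $p$-values are uniformly valid to first order if and only if $K\leq3$. The tail of $Q_K$ is asymptotic to $2^{(K-1)/2}$ times that of $\chi_1^2$. So the bound in Theorem~\ref{thm:main}(ii) exceeds the worst-case tail by a factor tending to two, for every $K\geq3$. By part (iii), a valid constant critical value must grow linearly in $K$ at every fixed level.

We now return to model \eqref{eq:lsem}, where the design is random and the covariances are unknown.

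\begin{theorem}\label{thm:finite}
Under \eqref{eq:lsem} with $n>p_0+\dots+p_L$, the effect $\tau$ of any pathway with $K$ links satisfies
\[
\hat T(\tau)\lest Q_{\max(K,3)}\cdot\max_{1\leq i\leq K}\frac{n_i}{\chi^2_{n_i}},
\]
where all variables on the right are independent.
\end{theorem}

\noindent
The right side has no unknown parameters, so its quantiles give finite-sample intervals. Its second factor tends to one whenever $n-\sum_jp_j\to\infty$, even if $\sum_jp_j/n\to1$.

Simultaneous inference is governed by the far tail. Consider $N\to\infty$ individual pathways with $K$ links. Let $b_{lk}$ be the $k$th coefficient of the $l$th pathway, with estimator $\hat b_{lk}$ and standard error $\hat s_{lk}$.
\begin{enumerate}[({C}1)]
\setcounter{enumi}{2}
\item There are constants $s_{lk}>0$ and vectors $\xi_l\sim\cN(0,I_K)$, arbitrarily dependent across $l$, with
\[
\max_{l,k}\Big|\frac{\hat b_{lk}-b_{lk}}{s_{lk}}-\xi_{lk}\Big|=o_P\big(1/\sqrt{\log N}\big),\qquad
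\max_{l,k}\Big|\frac{\hat s_{lk}}{s_{lk}}-1\Big|=o_P(1/\log N).
\]
\end{enumerate}
Condition (C3) does not require $n$ to exceed the number of mediators, nor any link to be strong. It has the form of the expansions known for debiased Lasso estimators under sparsity \citep{zhang2014,geer2014}. We take it as an assumption.

\begin{corollary}\label{cor:fwer}
Fix $\alpha\in(0,1/2]$, and let $t_N^2$ be the upper $\alpha/N$ quantile of $\chi_1^2$. For the $l$th pathway, take as interval the range of $\prod_kb_k$ over $\sum_k(\hat b_{lk}-b_k)^2/\hat s_{lk}^2\leq t_N^2$. Under (C3),
\[
\limsup_{N\to\infty}\PP(\text{some interval misses its effect})\leq\rho_K\alpha,
\]
which equals $\alpha$ for $K\leq3$. For each $K\geq4$, there are independent, exactly Gaussian estimators with known standard errors for which this probability tends to $1-e^{-\rho_K\alpha}>\alpha$.
\end{corollary}

Finally, we consider length. Under \eqref{eq:gauss}, let $\sigma(\mu)$ be the standard deviation of the plug-in estimator $f(Z)$. For a confidence interval $I$, let $\ell_\mu(I)$ be the average of $\E_{\mu'}|I|$ over independent $\mu'_k\sim\cN(\mu_k,\Gamma_k)$. This averages over parameters within sampling error of $\mu$.

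\begin{theorem}\label{thm:length}
For every $\mu$, $\E_\mu|I_t|\leq2(1+t)^K\sigma(\mu)$. If $I'$ is any interval with coverage at least $1-\alpha>0$ at all parameter values, then $\ell_\mu(I_t)\leq C\,\ell_\mu(I')$ for every $\mu$, where $C$ depends only on $K$, $t$ and $\alpha$.
\end{theorem}

\section{Discussion}
\label{sec:discuss}

We have shown that the price of uniform inference on a pathway effect is set by the number of links, and not by the number of mediators. With two modalities, that price disappears in the far tail.

The tail statement for $K=3$ cannot be upgraded to domination by $\chi_1^2$ at all levels. The surface $b_1b_2+b_2b_3+b_3b_1=1$ is a hyperboloid $2h^2-|v|^2=2$, with $h\in\R$ and $v\in\R^2$. Let $\mu$ be the vertex $h=1$, and let the covariance be $s^2I$. As $t\to0$, the ratio $\PP(T\leq t^2)/\PP(\chi_1^2\leq t^2)$ tends to the surface integral of $(2\pi s^2)^{-1}e^{-|b-\mu|^2/(2s^2)}$. On the sheet through $\mu$, the area element is $\pi\,d|b-\mu|^2$ times $\{1-3(h-1)^2/(3h-1)^2\}^{1/2}$. This sheet thus contributes one minus a positive term of order $s^4$, while the other sheet contributes an exponentially small amount. The limit is therefore below one for small $s$.

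Several questions remain. We have not found the smallest valid critical value at a fixed level such as $0.05$. By Lemma~\ref{lem:reduce}, it is determined by multi-affine functions of $K$ scalars. When the mediators outnumber the subjects, our results for \eqref{eq:lsem} cover individual pathways under (C3), but not total effects. The endpoints of the intervals are global optima of a nonconvex problem, which has only $K$ variables for an individual pathway but more for a total effect. Any causal reading of the intervals also depends on the linearity and the ordering assumed in \eqref{eq:lsem}.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Proofs}

Throughout, $\Phi$ is the standard normal distribution function and $\bar\Phi=1-\Phi$.

\subsection{Proof of Lemma~\ref{lem:reduce}}

\begin{proof}
After an affine change of each block and subtraction of a constant, we may assume $\mu=0$, $\Gamma_k=I$ and $f(0)=0$.

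Suppose $a_1,\dots,a_{k-1}$ have been defined with $f(a_1,\dots,a_{k-1},0,\dots,0)=0$. Then the map $h\mapsto f(a_1,\dots,a_{k-1},h,0,\dots,0)$ is linear. Choose a unit vector $e_k$, measurable in $a_1,\dots,a_{k-1}$, such that the gradient of this map is a multiple of $e_k$. Put
\[
\xi_k=e_k^\top Z_k,\qquad a_k=Z_k-\xi_ke_k .
\]
Then $f(a_1,\dots,a_k,0,\dots,0)=0$, and the construction continues.

Given $Z_1,\dots,Z_{k-1}$, the variable $\xi_k$ is standard normal and independent of $a_k$, and the law of $a_k$ depends only on $a_1,\dots,a_{k-1}$. Hence $\xi\sim\cN(0,I_K)$ is independent of $(a_1,\dots,a_K)$. Let $g(y)=f(a_1+y_1e_1,\dots,a_K+y_Ke_K)$. Then $g(0)=0$, and each zero $y$ of $g$ gives a zero of $f$ at distance $|\xi-y|$ from $Z$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:curv}}

\begin{proof}
We may assume $g(z)>0$, so that $g>0$ on the open ball $B(z,r)$. The Hessian of $g$ has zero diagonal, so $g$ is harmonic. Hopf's boundary lemma gives $\nabla g(x)=\kappa\nu$ with $\kappa>0$. Let $H=r\nabla^2g(x)/\kappa$. Expanding $g$ along \eqref{eq:chart} shows that $rA$ is the restriction of the quadratic form $H$ to $\nu^\perp$. Therefore
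\[
r\tr A=\tr H-\nu^\top H\nu=-\sum_{i\neq j}H_{ij}\nu_i\nu_j .
\]

Fix $i\neq j$ with $\nu_i\nu_j\neq0$, and move the $i$th and $j$th coordinates of $x$ by $u$ and $v$. On this plane, $rg/\kappa=r(\nu_iu+\nu_jv)+H_{ij}uv$ exactly. The sphere $\partial B(z,r)$ meets the plane in the circle $u^2+v^2=2r(\nu_iu+\nu_jv)$, on which $g\geq0$. Thus
\[
u^2+v^2+2H_{ij}uv\geq0
\]
on this circle. Every line through the origin but one meets the circle at a nonzero point. So the quadratic form is positive semidefinite, and $|H_{ij}|\leq1$. It follows that $r|\tr A|\leq(\sum_i|\nu_i|)^2-1\leq K-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (ii) follows from part (i) and Lemmas~\ref{lem:reduce} and~\ref{lem:curv}, by conditioning on $g$. To prove part (i), we first derive a differential inequality for the bounding law. We then compare it with the heat flow of the rejection region.

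Fix $t>0$. For $s>0$, $y\in\R$ and a standard normal variable $\xi_1$, let
\[
u(s,y)=\PP\big\{(y+\sqrt s\,\xi_1)^2+cs\chi_m^2>t^2\big\},\qquad w=\log u .
\]
The function $u$ is a Gaussian convolution, so it is smooth and positive. It is even in $y$, and $u(s,0)$ increases in $s$. Subscripts $s$ and $y$ denote derivatives.

\begin{lemma}\label{lem:super}
Let $m\geq2$. For $y>0$, we have $w_y>0$ and
\begin{equation}\label{eq:super}
w_s-\tfrac12(w_{yy}+w_y^2)\ \geq\ \frac{cm}2\,\frac{w_y}{y+(1-c)sw_y}.
\end{equation}
At $y=0$, the left side is nonnegative.
\end{lemma}

\begin{proof}
Let $p_{i,j}$ be the density of $(y+\sqrt s\,\xi_1)^2+s\chi^2_{i-1}+cs\chi^2_j$. It is positive and continuous on $(0,\infty)$, with Laplace transform
\[
\mathcal L_{i,j}(\lambda)=(1+2s\lambda)^{-i/2}(1+2cs\lambda)^{-j/2}\exp\{-\lambda y^2/(1+2s\lambda)\}.
\]
As a function of the threshold $t^2$, $u$ has transform $(1-\mathcal L_{1,m})/\lambda$. Write $q=p_{3,m}$. Comparing transforms gives
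\begin{gather}
u_y=2y\,q(t^2),\qquad u_s-\tfrac12u_{yy}=cm\,p_{1,m+2}(t^2),\label{eq:id1}\\
p_{1,m}=q+2sq',\qquad c\,p_{1,m+2}(v)=q(v)-(1-c)\,\E\,q(v-cs\chi_2^2).\label{eq:id2}
\end{gather}
The sign statements follow from \eqref{eq:id1}. With all densities evaluated at $t^2$, inequality \eqref{eq:super} is equivalent to
\begin{equation}\label{eq:goal}
q/p_{1,m+2}\leq1+2(1-c)s\,q/u .
\end{equation}

The density $p_{3,0}(v)$ is proportional to $e^{-v/(2s)}\sinh(y\sqrt v/s)$. It is log-concave, because $\log\sinh$ is concave and increasing. The density of $\chi_m^2$ is log-concave for $m\geq2$. Convolution preserves log-concavity, so $q$ is log-concave. With $\kappa=-2sq'(t^2)/q(t^2)$, we thus have
\[
q(t^2+v)\leq q(t^2)\,e^{-\kappa v/(2s)}\qquad\text{for all }v\in\R .
\]
The first identity in \eqref{eq:id2} gives $\kappa<1$. The second gives
\[
p_{1,m+2}\geq\frac qc\Big(1-\frac{1-c}{1-c\kappa}\Big)=q\,\frac{1-\kappa}{1-c\kappa},
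\qquad\text{so}\qquad
\frac q{p_{1,m+2}}\leq1+(1-c)\frac{\kappa}{1-\kappa}.
\]
If $\kappa\leq0$, this proves \eqref{eq:goal}. If $\kappa>0$, then
\[
u=\int_{t^2}^\infty(q+2sq')\leq2sq(t^2)\Big(\frac1\kappa-1\Big).
\]
Hence $\kappa/(1-\kappa)\leq2sq/u$, and \eqref{eq:goal} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Write $r(a)=\dist(a,\cM)$. Let $\cK$ be a compact subset of $\{r>t\}$ with positive Lebesgue measure. By inner regularity, it suffices to show $\PP(\xi\in\cK)\leq u(1,0)$. Choose $\delta>0$ with $r\geq t+3\delta$ on $\cK$.

\medskip\noindent\emph{Step 1: the Legendre transform.} Define
\[
W(s,z)=\log\PP(z+\sqrt s\,\xi\in\cK),\qquad
F(s,a)=\inf_z\Big\{W(s,z)+\frac{|a-z|^2}{2s}\Big\}.
\]
The function $F$ is upper semicontinuous. The expression in braces equals
\[
\log\int_\cK(2\pi s)^{-(m+1)/2}\exp\Big\{\frac{|a|^2-|v|^2+2z^\top(v-a)}{2s}\Big\}\,dv .
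\]
Its gradient in $z$ is $(\bar v-a)/s$ and its Hessian is $C/s^2$. Here $\bar v$ and $C\succ0$ are the mean and covariance of $\cN(z,sI)$ conditioned on $\cK$.

If $\cK\cap\{v:e^\top(v-a)>0\}$ is a null set for some unit vector $e$, then $F(s,a)=-\infty$. In particular, this holds outside the convex hull of $\cK$. Otherwise the expression tends to infinity along every ray, and it has a unique minimizer $z$, at which $\bar v=a$. By the implicit function theorem, $F$ is smooth near any point where it is finite.

At such a point, $\nabla F=\nabla W=(a-z)/s$ and $\partial a/\partial z=C/s$. Also $W_s=(\Delta W+|\nabla W|^2)/2$ and $\nabla^2W=C/s^2-I/s$. Therefore
\begin{equation}\label{eq:wett}
\nabla^2F=\frac Is-C^{-1},\qquad F_s=\frac12\Delta W=\frac{\tr C-(m+1)s}{2s^2}.
\end{equation}
This is the finite-dimensional form of the equation of \citet{wetterich1993}.

For $\varepsilon>0$, $s\in(0,1]$ and $y\in\R$, put
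\[
\Psi(s,a,y)=F(s,a)-w(s,y)-\frac{\{r(a)-\delta-y\}_+^2}{2s}-\varepsilon s .
\]
We claim that $\Psi\leq0$. Replacing $y$ by $|y|$ does not decrease $\Psi$, so it suffices to consider $y\geq0$.

\medskip\noindent\emph{Step 2: small $s$.} We show that $\limsup_{s\to0}\sup_{a,y}\Psi\leq0$. Taking $z=a$ gives $F\leq0$. Taking for $z$ a point of $\cM$ nearest to $a$ gives $F\leq\log\PP(\sqrt s|\xi|\geq t+3\delta)+r^2/(2s)$, where $r=r(a)$. Also $u(s,y)\geq\Phi\{(y-t)/\sqrt s\}$.

If $y\geq t+\delta/2$, then $\Psi\leq-\log\Phi\{\delta/(2\sqrt s)\}$, which tends to zero. Now let $0\leq y<t+\delta/2$, and put $r_0=(r-\delta)_+$. The bounds above give, uniformly in $a$ and $y$,
\begin{equation}\label{eq:small}
2s\Psi\leq(t-y)_+^2-(r_0-y)_+^2-\{(t+3\delta)^2-r^2\}_++o(1).
\end{equation}
If $r\geq t+2\delta$, then $r_0-y\geq(t-y)_++\delta/2$. If $r<t+2\delta$, then
\[
(t-y)_+^2-(r_0-y)_+^2\leq(t^2-r_0^2)_+\leq(t+3\delta)^2-r^2-\delta^2,
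\]
where we use $r\leq r_0+\delta$ when $r_0<t$. In both cases the right side of \eqref{eq:small} is at most $-\delta^2/4+o(1)$, which proves the assertion.

\medskip\noindent\emph{Step 3: first-order conditions.} Suppose $\sup\Psi>0$. We may restrict $a$ to the convex hull of $\cK$. We may also restrict $y$ to a bounded interval, since $\Psi$ decreases in $y$ for $y\geq r(a)$. By Step 2 and upper semicontinuity, the supremum is attained at a point $(s,a,y)$ with $s>0$ and $y\geq0$. At this point $\Psi_y=0$ and $\Psi_s\geq0$, that is,
\begin{equation}\label{eq:first}
sw_y=(r-\delta-y)_+,\qquad F_s\geq w_s-\tfrac12w_y^2+\varepsilon .
\end{equation}

Suppose $r<\delta$. Then $w_y=0$, so $y=0$ and $F_s\geq\varepsilon$. On the other hand, $F(s,\cdot)$ has a local maximum at $a$. By \eqref{eq:wett}, this gives $C\preceq sI$ and $F_s\leq0$, a contradiction. Hence $r\geq\delta$. Since $w_y>0$ for $y>0$, the first equation in \eqref{eq:first} becomes
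\begin{equation}\label{eq:r}
r=\delta+y+sw_y .
\end{equation}

\medskip\noindent\emph{Step 4: second-order conditions.} Let $x$ be a point of $\cM$ nearest to $a$, with $\nu$ and $A$ as in \eqref{eq:chart}. Since $x$ is nearest, $I+rA\succeq0$. For $\eta>0$, put $G=(1+\eta)I+rA\succ0$.

Consider a small displacement $h=h_0\nu+h_1$ with $h_1\perp\nu$. For $v=O(|h|)$, the squared distance from $a+h$ to the point \eqref{eq:chart} is
\[
(r+h_0)^2+|h_1|^2-2h_1^\top v+v^\top(I+rA)v+o(|h|^2).
\]
Choosing $v=G^{-1}h_1$ gives
\[
r(a+h)\leq\bar r(h):=r+h_0+\frac{h_1^\top(I-G^{-1})h_1}{2r}+o(|h|^2).
\]
In $\Psi(s,a+h,y+\beta)$, replace $\{r(a+h)-\delta-y-\beta\}_+^2$ by $\{\bar r(h)-\delta-y-\beta\}^2$. This does not increase $\Psi$, and by \eqref{eq:r} it leaves the value at $(h,\beta)=0$ unchanged. The new function therefore has a local maximum at zero, and its quadratic term is nonpositive:
\[
h^\top\nabla^2F\,h-w_{yy}\beta^2-\frac{(h_0-\beta)^2}s-\frac{w_y}r\,h_1^\top(I-G^{-1})h_1\leq0 .
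\]
Put $\theta=sw_y/r$, which lies in $[0,1)$ by \eqref{eq:r}. By \eqref{eq:wett}, the last inequality reads
\[
s\,h^\top C^{-1}h\geq2h_0\beta-(1+sw_{yy})\beta^2+h_1^\top\{(1-\theta)I+\theta G^{-1}\}h_1 .
\]
It holds for all $h$ and $\beta$, so $1+sw_{yy}>0$. Maximizing over $\beta$ turns the first two terms on the right into $h_0^2/(1+sw_{yy})$. We invert the resulting matrix inequality and take traces. If $g_1,\dots,g_m$ are the eigenvalues of $G$, we obtain
\[
\frac{\tr C}s\leq1+sw_{yy}+\sum_{i=1}^m\frac{g_i}{(1-\theta)g_i+\theta}.
\]
The summand is an increasing concave function of $g_i$. By (C2), the average of the $g_i$ is at most $(1-c)^{-1}+\eta$. Applying Jensen's inequality and letting $\eta\to0$ gives $\tr C/s\leq1+sw_{yy}+m/(1-c\theta)$. By \eqref{eq:wett} and \eqref{eq:r},
\[
F_s\leq\frac{w_{yy}}2+\frac m{2s}\,\frac{c\theta}{1-c\theta}
=\frac{w_{yy}}2+\frac{cm}2\,\frac{w_y}{\delta+y+(1-c)sw_y}.
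\]
By Lemma~\ref{lem:super}, the right side is at most $w_s-w_y^2/2$. This contradicts \eqref{eq:first}, and so $\Psi\leq0$.

\medskip\noindent\emph{Step 5: conclusion.} Take $s=1$ and $a=\E(\xi\mid\xi\in\cK)$. The minimizer in Step 1 is then $z=0$, so $F(1,a)=\log\PP(\xi\in\cK)+|a|^2/2$. Since $0\in\cM$, we have $r(a)\leq|a|$. Thus $\Psi(1,a,0)\leq0$ gives $\log\PP(\xi\in\cK)\leq w(1,0)+\varepsilon$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
(i) Put $m=K-1$. For a fixed smooth surface, curvature factors in Gaussian tails are classical \citep{breitung1984}. Here the surface varies with $t$ and may be singular, so we need a uniform argument.

\medskip\noindent\emph{Upper bound.} Take any sequence $t=t_j\to\infty$ and any nonzero multi-affine functions $g_j$ on $\R^K$ with $g_j(0)=0$. Let
\[
\mathcal E_j=\{z:\ \dist(z,\{g_j=0\})>t,\ |z|\leq t+1\}.
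\]
We have $\PP(|\xi|>t+1)=o\{\bar\Phi(t)\}$. By Lemma~\ref{lem:reduce}, it thus suffices to find a subsequence along which
\begin{equation}\label{eq:want}
\limsup_j\PP(\xi\in\mathcal E_j)/\bar\Phi(t)\leq\max\{2,2^{m/2}\}.
\end{equation}

We may assume that each $\mathcal E_j$ contains a point $z_j$. Then $t<|z_j|\leq t+1$. Let $h_j$ be the multiple of $g_j(t\,\cdot)$ whose coefficient vector has unit norm and which is positive at $z_j/t$. Along a subsequence, $z_j/t\to\nu$ with $|\nu|=1$, and $h_j\to h\neq0$. The harmonic function $h$ is nonnegative on the open ball $B(\nu,1)$, hence positive there, and $h(0)=0$. So $0$ is a zero of $h$ nearest to $\nu$. By Lemma~\ref{lem:curv}, $\nabla h(0)$ is a positive multiple of $\nu$, and the second fundamental form $A$ of $\{h=0\}$ at $0$ satisfies $|\tr A|\leq m$.

Apply a convergent sequence of rotations so that each $\nabla h_j(0)$ points along the last axis. By the implicit function theorem, for small fixed $\eta>0$ and large $j$, the zero set of $h_j$ contains a graph $\{(v,-\psi_j(v)):|v|\leq2\eta\}$. The $\psi_j$ are bounded in $C^3$, with $\psi_j(0)=0$, $\nabla\psi_j(0)=0$ and $\nabla^2\psi_j(0)\to A$.

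Write $z=(b,\zeta)\in\R^m\times\R$ and $\omega=(|z|^2-t^2)/2$. A point $z\in\mathcal E_j$ is at distance more than $t$ from $(v,-t\psi_j(v/t))$. Therefore
\begin{equation}\label{eq:far}
2\omega\geq2b^\top v-|v|^2-2\zeta t\,\psi_j(v/t)-t^2\psi_j(v/t)^2\qquad\text{for }|v|\leq2\eta t .
\end{equation}
We have $|b|,|\zeta|\leq2t$, and $|\psi_j(v)|\leq C_0|v|^2$ for a constant $C_0$. Taking $v=\eta b$ with $\eta$ small enough gives $2\omega\geq\eta|b|^2$ on $\mathcal E_j$. Since $\omega\leq t+1$, it follows that $|\zeta|/t\to1$ uniformly on $\mathcal E_j$.

On each half-space $\pm\zeta>0$, change variables to $(b,\omega)$, with inverse map $z^\pm$ and $dz=db\,d\omega/|\zeta|$. This gives
\begin{equation}\label{eq:laplace}
\frac{\PP(\xi\in\mathcal E_j)}{\bar\Phi(t)}=\frac{1+o(1)}{(2\pi)^{m/2}}\sum_\pm\iint 1\{z^\pm(b,\omega)\in\mathcal E_j\}\,e^{-\omega}\,d\omega\,db .
\end{equation}
The integrands are dominated by the integrable function $1\{2\omega\geq\eta|b|^2\}e^{-\omega}$. If $z^\pm(b,\omega)\in\mathcal E_j$ for infinitely many $j$, then passing to the limit in \eqref{eq:far} gives
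\[
2\omega\geq\sup_{v\in\R^m}\{2b^\top v-v^\top(I\pm A)v\}.
\]
If $I\pm A\succ0$, the supremum is $b^\top(I\pm A)^{-1}b$. Otherwise it is infinite for almost every $b$. By the reverse Fatou lemma, the corresponding term of \eqref{eq:laplace} has upper limit at most $\det(I\pm A)^{1/2}$ in the first case, and zero in the second.

Let $a=\tr A/m\in[-1,1]$. By the inequality of arithmetic and geometric means, the left side of \eqref{eq:want} is at most
\[
(1+a)^{m/2}+(1-a)^{m/2}.
\]
This even function of $a$ is concave for $m\leq2$, with maximum $2$. It is convex for $m\geq2$, with maximum $2^{m/2}$. This proves \eqref{eq:want}.

\medskip\noindent\emph{Lower bound.} A nonconstant linear $f$ gives $\rho_K(t)\geq1$. Next fix $a\in(0,1)$, and take $f(b)=\prod_kb_k$, $\Gamma_k=1$ and $\mu=t(1,\dots,1)/(a\sqrt K)$. Put $\nu=-\mu/|\mu|$.

Every point of the level set $\{f=f(\mu)\}$ has norm at least $|\mu|=t/a$, again by the inequality of means. Every point other than $\mu$ of the closed ball with center $\mu+t\nu$ and radius $t$ has smaller norm. So $\mu$ is the unique point of the level set nearest to $\mu+t\nu$. After translation by $-\mu$ and scaling by $1/t$, the level set does not depend on $t$, and direct differentiation gives $A=aI$ at the origin.

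Use the coordinates above and fix $(b,\omega)$. Then $z^+(b,\omega)/t\to\nu$. By uniqueness, any point of the level set nearest to $z^+(b,\omega)$ lies on the local graph, with parameter $v=o(t)$. Its squared distance from $z^+(b,\omega)$ is
\[
t^2+2\omega-2b^\top v+\{1+a+o(1)\}|v|^2 .
\]
This exceeds $t^2$ for large $t$ whenever $2\omega>|b|^2/(1+a)$. Fatou's lemma in \eqref{eq:laplace} gives $\liminf\PP(T>t^2)/\bar\Phi(t)\geq(1+a)^{m/2}$. Letting $a\to1$ and using $\PP(\chi_1^2>t^2)=2\bar\Phi(t)$ proves (i).

\medskip
(ii) For $0\leq c<1$, conditioning on $\chi_m^2$ and dominated convergence give
\[
\frac{\PP(\chi_1^2+c\chi^2_m>t^2)}{\PP(\chi_1^2>t^2)}\to\E e^{c\chi_m^2/2}=(1-c)^{-m/2}.
\]
By (i), a weight $c$ that is valid for all $K$ must satisfy $(1-c)^{-m/2}\geq2^{m/2-1}$ for all $m\geq2$. Hence $c\geq1/2$.

\medskip
(iii) Let the $Z_k$ be independent $\cN(a,1)$. As $a\to\infty$, $\E\log|Z_1|=\log a-1/(2a^2)+O(a^{-4})$. We can therefore fix $a$, and then $\eta>0$, such that $\gamma=\log a-\E\log(|Z_1|+\eta)>0$. If $\prod_kb_k=a^K$, then
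\[
K\log a\leq\sum_k\log(|Z_k|+\eta)+\frac1\eta\sum_k|b_k-Z_k| .
\]
The law of large numbers and the Cauchy--Schwarz inequality give $T/K\geq\gamma^2\eta^2-o_P(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

\begin{proof}
Let $\Sigma_{(i)}$ be the submatrix of $\Sigma_{k_i}$ indexed by $J_i$, and put
\[
Z_i=S_i^{1/2}(\hat B_i-B_i)\Sigma_{(i)}^{-1/2}.
\]
By least squares theory, $Z_i$ has independent standard normal entries and is independent of $V_0,\dots,V_{k_i-1}$. Also, $R_i$ is Wishart with scale $\Sigma_{(i)}$ and $n_i+|J_i|-1$ degrees of freedom.

We first show that the groups
\begin{equation}\label{eq:groups}
(S_1,Z_1),\quad(R_1,S_2,Z_2),\quad\dots,\quad(R_{K-1},S_K,Z_K),\quad R_K
\end{equation}
are independent. Fix $i$, and write $k=k_i$. Let the columns of $O$ be an orthonormal basis of the orthogonal complement of the columns of $V_0,\dots,V_{k-1}$, chosen measurably. The matrices $O^\top E_l$, $l\geq k$, are jointly independent of $\{V_0,\dots,V_{k-1},(I-OO^\top)E_k\}$. The first $i$ groups are functions of the latter collection. By the Frisch--Waugh theorem, the remaining groups are functions of the matrices $O^\top V_l$, $l\geq k$. By \eqref{eq:lsem}, these are fixed linear functions of the $O^\top E_l$. This proves independence.

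Within its group, $Z_i$ is independent of $(R_{i-1},S_i)$, which is a function of $V_0,\dots,V_{k_i-1}$. So the $Z_i$ are still independent and standard normal given all the $S_i$ and $R_i$. Condition on these matrices, and apply the construction of Lemma~\ref{lem:reduce} to
\[
f(y_1,\dots,y_K)=\prod_{i=1}^K\big(B_i+S_i^{-1/2}y_i\Sigma_{(i)}^{1/2}\big)-\tau .
\]
At step $i$, the later arguments are zero. The gradient in $y_i$ is then a column vector times the transpose of $\Sigma_{(i)}^{1/2}B_{i+1}\cdots B_K$. Hence we may take $e_i=u_iv_i^\top$, where $u_i$ and $v_i$ are unit vectors and $v_i$ is nonrandom.

A displacement $\lambda e_i$ of $Z_i$ contributes $\lambda^2n_i/U_i$ to the sum defining $\hat T$, where
\[
U_i^{-1}=v_i^\top\Sigma_{(i)}^{1/2}R_i^{-1}\Sigma_{(i)}^{1/2}v_i .
\]
Therefore $\hat T(\tau)\leq\dist^2(\xi,\{g=0\})\max_i(n_i/U_i)$.

If $R$ is a $p\times p$ Wishart matrix with identity scale and $d\geq p$ degrees of freedom, and $v$ is a fixed unit vector, then $1/(v^\top R^{-1}v)\sim\chi^2_{d-p+1}$ \citep[Theorem 3.2.12]{muirhead1982}. Thus $U_i\sim\chi^2_{n_i}$, and the $U_i$ are independent by \eqref{eq:groups}. Given all the $S_i$ and $R_i$, the factor $\dist^2(\xi,\{g=0\})$ is stochastically at most $Q_{\max(K,3)}$ by Theorem~\ref{thm:main}; when $K<3$, we add variables on which $g$ does not depend. The result follows.
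\end{proof}

\subsection{Proof of Corollary~\ref{cor:fwer}}

\begin{proof}
Let $T_l$ be the statistic of model \eqref{eq:gauss} computed from the variables $b_{lk}+s_{lk}\xi_{lk}$ with variances $s_{lk}^2$. We have $t_N^2\sim2\log N$. By (C3) and the triangle inequality, there is a sequence $\varepsilon_N\to0$ with the following property. Outside an event of vanishing probability, a miss for any pathway $l$ implies $\sqrt{T_l}>t_N-\varepsilon_N/t_N$. Since $\bar\Phi(t_N-\varepsilon_N/t_N)\sim\bar\Phi(t_N)$, Theorem~\ref{thm:sharp}(i) and the union bound give the first claim.

For the second claim, Theorem~\ref{thm:sharp}(i) provides means, depending on $N$, for which $N\,\PP(T>t_N^2)\to\rho_K\alpha$. Take $N$ independent copies. The probability of some miss tends to $1-e^{-\rho_K\alpha}$. For $K\geq4$, we have $\rho_K\geq\sqrt2$. The concave function $1-e^{-\sqrt2\alpha}-\alpha$ vanishes at $0$ and is positive at $1/2$, so it is positive on $(0,1/2]$.
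\end{proof}

\subsection{Proof of Theorem~\ref{thm:length}}

\begin{proof}
We may assume $\Gamma_k=I$. Expand
\[
f(\mu+h)=\sum_{S\subset\{1,\dots,K\}}\Big\langle D_S(\mu),\bigotimes_{k\in S}h_k\Big\rangle ,
\]
and let $\|\cdot\|$ be the Euclidean norm of a tensor. The terms are orthogonal when $h$ is standard normal. Hence
\[
\sigma(\mu)^2=\sum_{S\neq\emptyset}\|D_S(\mu)\|^2,\qquad
\E_\mu\|D_S(Z)\|^2=\sum_{S'\supset S}\|D_{S'}(\mu)\|^2\leq\sigma(\mu)^2\quad(S\neq\emptyset).
\]
Since $|I_t|\leq2\sum_{S\neq\emptyset}t^{|S|}\|D_S(Z)\|$, the first claim follows. The same identities give $\E\sigma(\mu')^2\leq2^K\sigma(\mu)^2$ for $\mu'\sim\cN(\mu,I)$. Thus $\ell_\mu(I_t)\leq2^{1+K/2}(1+t)^K\sigma(\mu)$.

For the lower bound, assume $\sigma(\mu)>0$. Draw $\mu'\sim\cN(\mu,I)$ and $Z\sim\cN(\mu',I)$. Let $\mu''$ be a copy of $\mu'$ that is conditionally independent given $Z$. By Jensen's inequality, $I'$ contains both $f(\mu')$ and $f(\mu'')$ with probability at least $(1-\alpha)^2$. The pair $(\mu',\mu'')$ is Gaussian with cross-covariance $I/2$. So $\Delta=f(\mu')-f(\mu'')$ satisfies
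\[
\E\Delta^2=2\sum_{S\neq\emptyset}(1-2^{-|S|})\|D_S(\mu)\|^2\geq\sigma(\mu)^2 .
\]
By \citet[Theorem 8]{carbery2001}, a nonzero polynomial $\Delta$ of degree at most $K$ in a Gaussian vector satisfies $\PP\{|\Delta|\leq\epsilon(\E\Delta^2)^{1/2}\}\leq C_0K\epsilon^{1/K}$, where $C_0$ is absolute. Choose $\epsilon$ so that this bound equals $(1-\alpha)^2/2$. Then $|I'|\geq\epsilon\sigma(\mu)$ with probability at least $(1-\alpha)^2/2$. Hence $\ell_\mu(I')\geq\epsilon(1-\alpha)^2\sigma(\mu)/2$, which completes the proof.
\end{proof}

\end{document}
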